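\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^N}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathbf{d}}
\def\vr{\varepsilon}
\def\de{\delta}
\def\va{\varphi}

\begin{document}

\title[Positive states of critical Choquard equations]{Positive states for the upper critical Choquard equation: a sharp criterion for a priori bounds, existence and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of
$$
-\vr^2\Delta u+V(x)u=\Big(\int_{\R^N}\frac{u(y)^{2_\mu^*}}{|x-y|^\mu}dy\Big)u^{2_\mu^*-1}\quad\mbox{in }\R^N,
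$$
where $N\geq3$, $0<\mu<\min\{4,N\}$ and $2^*_\mu=\frac{2N-\mu}{N-2}$. The potential satisfies $0\le V\le C(1+|x|)^{-4}$ and is bounded away from zero on some ball. Neither symmetry nor smallness is assumed. Firstly, for every such $V$ and every $\vr>0$, we prove that the energies of all positive solutions are bounded if and only if $N=3$, or $\mu<2$, or $\mu=2$ and $N\geq5$. Secondly, we prove that a positive solution exists in all cases. Finally, for $\mu<\min\{2,N-2\}$ we find semiclassical states with the energy of $k$ bubbles for each $k\geq2$. The main tool is an $L^1$ estimate around the most concentrated bubble, which requires no bound on the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the set of positive solutions of the Choquard equation
\begin{equation}\label{CE}
-\vr^2\Delta u+V(x)u=\Big(\int_{\R^N}\frac{|u(y)|^{p}}{|x-y|^\mu}dy\Big)|u|^{p-2}u,\qquad u\in D^{1,2}(\R^N),
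\end{equation}
where, throughout,
$$
N\geq3,\qquad 0<\mu<\min\{4,N\},\qquad p=2^*_\mu=\frac{2N-\mu}{N-2}>2.
$$
Equations of this kind describe standing waves with a nonlocal self-attraction and go back to Pekar's model of the polaron; see the survey \cite{MS}. The exponent $p$ is the upper critical one for the Hardy--Littlewood--Sobolev inequality. We consider potentials with $\inf V=0$, which is the critical frequency case. Solutions are the critical points of
$$
I_\vr(u)=\frac12\int_{\R^N}\big(\vr^2|\nabla u|^2+Vu^2\big)dx-\frac1{2p}\int_{\R^N}\big(|x|^{-\mu}*|u|^p\big)|u|^pdx .
$$
For $V=0$ the positive solutions are the Aubin--Talenti bubbles \cite{DY,GHPS}. They have a common energy, denoted by $c_\vr$, and $c_\vr=c_1\vr^{2p/(p-1)}$. If $V\geq0$ and $V\not\equiv0$, the infimum of $I_\vr$ on the Nehari manifold is still $c_\vr$, but it is not attained. Solutions must then be sought at higher levels.

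For the local equation $-\Delta u+Vu=u^{\frac{N+2}{N-2}}$, Benci and Cerami \cite{BeC} found a positive solution when $|V|_{N/2}$ is below an explicit constant. The corresponding question for \eqref{CE} was proposed in \cite[Problem 3]{MS}. It was treated by Gao, da Silva, Yang and Zhou \cite{GSYZ} and by Alves, Figueiredo and Molle \cite{AFM}. Both papers need $\vr^{-2}|V|_{N/2}$ to be small, which excludes the semiclassical regime. That regime was considered by Ding, Gao and Yang \cite{DGY}, who sought solutions of energy $(1+o(1))c_\vr$ by means of the category of the zero set of $V$. For potentials with rotational symmetries, solutions with arbitrarily many bubbles were constructed in \cite{GMYZ} for $N=6$, $\mu=4$, and for further parameters in \cite{CV,CYZ}.

Much less is known about the set of \emph{all} positive solutions. For local equations on closed manifolds, Li and Zhu \cite{LZ} proved that it has bounded energy when $N=3$. This fails in every higher dimension, by the examples of Chen, Wei and Yan \cite{CWY} for $N\geq5$ and of V\'etois and Wang \cite{VW} for $N=4$. See also \cite{CM} for recent work on the local equation with general potentials, and \cite{WY} for blow-up asymptotics in a Hartree problem in dimension three. We are not aware of an a priori bound for \eqref{CE}. We shall show that the long range of the Riesz kernel restores such a bound in all dimensions, and we determine exactly when it does so.

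Our assumptions on the measurable function $V$ are:
\begin{itemize}
\item[$(V_1)$] $0\le V(x)\le\Lambda(1+|x|^2)^{-2}$ for some $\Lambda>0$;
\item[$(V_2)$] $V$ is bounded below by a positive constant on some ball.
\end{itemize}
The deciding condition on the parameters is
\begin{equation}\label{B}
N=3,\qquad\mbox{or}\qquad \mu<2,\qquad\mbox{or}\qquad \mu=2\ \mbox{ and }\ N\geq5.\tag{B}
\end{equation}

\begin{thm}\label{T1}
Assume $(V_1)$, $(V_2)$ and let $\vr>0$. The energies of the positive solutions of \eqref{CE} are bounded if and only if \eqref{B} holds. More precisely:
\begin{itemize}
\item[(i)] If \eqref{B} holds, every positive solution satisfies $I_\vr(u)\le C(N,\mu,\Lambda,\vr)$. If moreover $N\geq4$, then
\begin{equation}\label{sharp}
I_\vr(u)\le C(N,\mu)\,(\vr^2+\Lambda)^{\frac{2N-\mu}{N+2-\mu}}.
\end{equation}
\item[(ii)] If \eqref{B} fails, then for every large integer $k$ there is a positive solution $u_k$ with $kc_\vr<I_\vr(u_k)<(k+1)c_\vr$.
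\end{itemize}
\end{thm}

The dependence on $\vr$ and $\Lambda$ in \eqref{sharp} is optimal. Indeed, for $V=\Lambda(1+|x|^2)^{-2}$ a multiple of $(1+|x|^2)^{-\frac{N-2}2}$ is a solution with energy of this order. The next theorem removes the smallness condition of \cite{GSYZ,AFM} for our class of potentials.

\begin{thm}\label{T2}
Assume $(V_1)$, $(V_2)$. Then \eqref{CE} has a positive solution for every $\vr>0$.
\end{thm}

\begin{thm}\label{T3}
Assume $(V_1)$, $(V_2)$ and $\mu<\min\{2,N-2\}$. For each integer $k\geq2$ and all small $\vr$, equation \eqref{CE} has a positive solution $u_{k,\vr}$, and $I_\vr(u_{k,\vr})/c_\vr\to k$ as $\vr\to0$.
\end{thm}

\begin{Rem}
Thus the number of positive solutions is infinite, or tends to infinity as $\vr\to0$, whatever the zero set of $V$ may be. The exceptions are the cases $N=3$, $\mu\geq1$ and $N\geq5$, $\mu=2$, in which we obtain only existence and the a priori bound. We do not treat general potentials in $L^{N/2}$.

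Theorem \ref{T3} is false for $k=1$. Remark \ref{level} gives a potential, admissible here and in \cite{DGY}, with no solutions of energy $(1+o(1))c_\vr$. So the solutions sought in the proof of \cite[Theorem 1.5]{DGY} need not exist. From that paper we use only the global compactness lemma, which is also proved in \cite{GSYZ,AFM}.
\end{Rem}

Let us explain condition \eqref{B}. The potential raises the energy of a bubble of scale $\de\le1$ by an amount of order
\begin{equation}\label{beta}
\beta(\de)=\de\ \ (N=3),\qquad \beta(\de)=\de^2\log(2/\de)\ \ (N=4),\qquad \beta(\de)=\de^2\ \ (N\geq5).
\end{equation}
Two distant bubbles attract each other with strength $\de^{\min\{\mu,N-2\}}$. Condition \eqref{B} says exactly that $\beta(\de)=O(\de^{\min\{\mu,N-2\}})$.

To exploit this without an energy bound, we look only at the most concentrated bubble and map it conformally to the constant $1$ on the sphere. The rest of the solution is then squeezed towards one point. By positivity it enters the linearized equation as a \emph{nonnegative} Dirac mass, and the Fredholm condition bounds this mass by $C\beta(\de)$. This is Proposition \ref{key}. It replaces the analysis of isolated simple blow-up points in \cite{LZ}. It is related in spirit to the stability estimates of \cite{FG,DHP}, which assume closeness to a sum of bubbles in the energy space. The existence proofs use the barycenter method of Bahri and Coron \cite{BC} and, for Theorem \ref{T3}, the minimax scheme of Djadli and Malchiodi \cite{DM}.

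We write $2^*=\frac{2N}{N-2}$ and $u^\pm=\max\{\pm u,0\}$, and $|\cdot|_s$ denotes the $L^s$ norm. The letters $c,C$ stand for positive constants, and $f\approx g$ means $cg\le f\le Cg$.

The paper is organized as follows. Section 2 contains the $L^1$ estimate, the proof of Theorem \ref{T1}(i) and a minimax principle. In Section 3 we prove Theorem \ref{T2}, Theorem \ref{T1}(ii) and Theorem \ref{T3}.

\section{A priori estimates}

\subsection{The equation on the sphere}
We identify $\R^N$ with $\Sp\setminus\{P\}$ by stereographic projection. Integrals without a domain are taken over $\Sp\subset\R^{N+1}$ with respect to the uniform probability measure. Put
$$
L=1-\frac{4}{N(N-2)}\Delta_{\Sp},\qquad Rf(\xi)=\int K(\xi,\xi')f(\xi')d\xi',\qquad K(\xi,\xi')=\frac{c_{N,\mu}}{|\xi-\xi'|^{\mu}},
$$
where $c_{N,\mu}$ is chosen so that $R1=1$. For $2<q\le p$ and $0\le h\le\lambda$ we consider
\begin{equation}\label{S}
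Lu+hu=R(u^q)u^{q-1},\qquad u>0\quad\mbox{on }\Sp.
\end{equation}
Let $c_0$ be the constant for which $(1+|x|^2)^{-\frac{N-2}2}$ solves $-\Delta w=c_0(|x|^{-\mu}*w^p)w^{p-1}$. Then $(c_0\vr^2)^{\frac1{2p-2}}(1+|x|^2)^{-\frac{N-2}2}u$ is a positive solution of \eqref{CE} if and only if $u\in H^1(\Sp)$ solves \eqref{S} with
$$
q=p,\qquad h=\frac{(1+|x|^2)^2V}{N(N-2)\vr^2},\qquad\lambda=\frac{\Lambda}{N(N-2)\vr^2}.
$$
Since $R(u^q)u^{q-2}\in L^{N/2}$, nontrivial nonnegative $H^1$ solutions are positive and of class $C^1$, by the Br\'ezis--Kato argument \cite[Appendix B]{St} and the Harnack inequality.

Let $\langle u,v\rangle=\int uLv$, $\|u\|^2=\langle u,u\rangle$ and $\|u\|_h^2=\|u\|^2+\int hu^2$. On $X=\{u\in H^1(\Sp):u^+\neq0\}$ define
$$
D_q(u)=\int (u^+)^qR\big((u^+)^q\big),\qquad E_q(u)=\Big(\frac{\|u\|_h^2}{D_q(u)^{1/q}}\Big)^{\frac q{q-1}}.
$$
We abbreviate $D=D_p$, $E=E_p$ and $F(u)=R((u^+)^p)(u^+)^{p-1}$. Critical points of $E_q$ are positive multiples of solutions of \eqref{S}. A solution satisfies $E_q(u)=\|u\|_h^2=D_q(u)$, and for $q=p$ this number equals $I_\vr/c_\vr$. The inequalities of Jensen, Hardy--Littlewood--Sobolev and Sobolev, in their sharp forms \cite{Lieb}, give
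\begin{equation}\label{ineq}
D_q(u)^{1/q}\le D(u)^{1/p}\le|u|_{2^*}^2\le\|u\|^2 .
\end{equation}
Thus $E_q\geq E\geq1$. Moreover $E_q$ decreases to $E$ as $q\uparrow p$, uniformly on compact subsets of $X$ by Dini's theorem.

If $\phi$ is a conformal map of $\Sp$ with conformal factor $J$, then
\begin{equation}\label{conf}
L\big(J^{\frac{N-2}2}u\circ\phi\big)=J^{\frac{N+2}2}(Lu)\circ\phi,\qquad R\big(J^{N-\frac\mu2}f\circ\phi\big)=J^{\frac\mu2}(Rf)\circ\phi .
\end{equation}
Hence $u\mapsto J^{\frac{N-2}2}u\circ\phi$ preserves $\|\cdot\|$, $|\cdot|_{2^*}$ and $D$. The images of the constant $1$ are the \emph{bubbles}
$$
U=U_{\de,x}=\Big(\frac{\de(1+|y|^2)}{\de^2+|y|^2}\Big)^{\frac{N-2}2}\approx\Big(\frac{\de}{\de^2+|\xi-x|^2}\Big)^{\frac{N-2}2},\qquad 0<\de\le1,\ x\in\Sp,
$$
where $y$ is the stereographic coordinate of $\xi$ centered at $x$. They satisfy $R(U^p)=U^{2^*-p}$, $LU=U^{2^*-1}=F(U)$ and
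\begin{equation}\label{norms}
\int U^2\approx\beta(\de),\qquad \int U^s\approx\de^{N-\frac{(N-2)s}2}\quad\mbox{for }s>\frac N{N-2}.
\end{equation}

On spherical harmonics of degree $j$ the operators $L$ and $R$ have the eigenvalues (Funk--Hecke formula)
$$
\alpha_j=1+\frac{4j(j+N-1)}{N(N-2)},\qquad r_j=\prod_{i=0}^{j-1}\frac{\mu+2i}{2N-\mu+2i}.
$$
The first sequence is strictly increasing and the second is strictly decreasing. Computing at $j=1$ we find
\begin{equation}\label{eig}
\alpha_j=pr_j+p-1\quad\mbox{if and only if}\quad j=1 .
\end{equation}
This is the nondegeneracy of the bubble \cite{LLTX}.

Finally, let $G_h=(L+h)^{-1}$ and $G=G_0$. The kernels of $G$ and $G_\lambda$ are comparable to $|\xi-\xi'|^{2-N}$, so the maximum principle gives
\begin{equation}\label{green}
c(\lambda)Gf\le G_\lambda f\le G_hf\le Gf\qquad\mbox{for }f\geq0.
\end{equation}
The operators $G$ and $R$ are compact from finite measures to $L^1$. We denote by $\dd_x$ the Dirac mass at $x$. Nonnegative harmonic functions on $\R^N$ are constant, and therefore
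\begin{equation}\label{harm}
W\geq0\ \mbox{ and }\ LW=0\ \mbox{ on }\Sp\setminus\{P\}\quad\Longrightarrow\quad W=bG\dd_P\ \mbox{ for some }b\geq0 .
\end{equation}

\subsection{The limit equation}
After a blow-up, the distant part of the convolution may survive as a constant; compare \cite{AFPY}. We therefore need the following form of the classification theorem. The case $a=0$ is known \cite{DLQ}, and the proof follows the moving sphere method of Li \cite{Li}.

\begin{lem}\label{liou}
Let $a,b\geq0$ with $a+b>0$. Let $w>0$ be continuous and satisfy $-\Delta w=\Psi w^{p-1}$ in $\R^N$, where $\Psi=a+|x|^{-\mu}*(bw^p)\not\equiv\infty$. Then $a=0$ and $w=C(d^2+|y-y_0|^2)^{-\frac{N-2}2}$ for some $C,d>0$ and $y_0\in\R^N$.
\end{lem}

\begin{proof}
The function $\Psi$ is continuous and $w\in C^1$. As $w$ is positive and superharmonic, it is the Newton potential of $\Psi w^{p-1}$ plus a nonnegative constant. The constant is zero, since otherwise $\Psi$ or this potential would be infinite.

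Fix $x\in\R^N$, let $y^t$ be the inverse of $y$ with respect to $\partial B_t(x)$, and put
$$
w_t(y)=\Big(\frac t{|y-x|}\Big)^{N-2}w(y^t),\qquad\Psi_t(y)=\Big(\frac t{|y-x|}\Big)^{\mu}\Psi(y^t).
$$
A change of variables gives, for $y\in B_t(x)\setminus\{x\}$,
\begin{align*}
(w_t-w)(y)&=c_N\int_{B_t(x)}k_{N-2}(y,y')\big(\Psi_tw_t^{p-1}-\Psi w^{p-1}\big)(y')dy',\\
(\Psi_t-\Psi)(y)&=a\Big(\frac{t^\mu}{|y-x|^\mu}-1\Big)+b\int_{B_t(x)}k_\mu(y,y')\big(w_t^p-w^p\big)(y')dy'.
\end{align*}
Here $k_s(y,y')=|y-y'|^{-s}-t^s|y-x|^{-s}|y^t-y'|^{-s}$ satisfies $0<k_s\le|y-y'|^{-s}$.

Let $\Omega_t=\{y\in B_t(x):w_t<w\}$ and $m_t=\sup_{B_t(x)}(w-w_t)^+$. The second identity gives $(\Psi-\Psi_t)^+\le C|\Omega_t|^{1-\mu/N}m_t$. Since $p>2$, the first then gives
\begin{equation}\label{narrow}
m_t\le C\big(|\Omega_t|^{2/N}+|\Omega_t|^{1-\mu/N}\big)m_t,
\end{equation}
with $C$ uniform for bounded $t$. So $m_t=0$ for small $t$. Let $t(x)$ be the supremum of the $T$ such that $m_t=0$ on $(0,T)$.

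Suppose $t(x)<\infty$. If $a>0$ or $w_{t(x)}\not\equiv w$, the two identities show that $w_{t(x)}>w$ in the punctured ball. Then $|\Omega_t|\to0$ as $t\downarrow t(x)$, and \eqref{narrow} contradicts the definition of $t(x)$. Hence $a=0$ and $w_{t(x)}\equiv w$; in particular $|y|^{N-2}w(y)$ is bounded. If instead $t(x)=\infty$, then $|y|^{N-2}w(y)\to\infty$ as $|y|\to\infty$. So $t(\cdot)$ is either infinite everywhere or finite everywhere. By \cite[Lemmas 5.7 and 5.8]{Li}, $w$ is constant in the first case, which is impossible, and has the stated form in the second.
\end{proof}

We shall use the global compactness lemma in the following form.

\begin{lem}\label{GC}
Let $u_n\rightharpoonup0$ in $H^1$, $|u_n^-|_{2^*}\to0$ and $Lu_n+hu_n-F(u_n)\to0$ in $H^{-1}$. Then there are an integer $k\geq0$ and points $x_1,\dots,x_k\in\Sp$, not necessarily distinct, such that along a subsequence $\|u_n\|_h^2\to k$ and $|u_n|^{2^*}\rightharpoonup\sum_i\dd_{x_i}$.
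\end{lem}

\begin{proof}
By \cite[Lemma 3.1]{DGY} or \cite[Section 3]{AFM}, finitely many repetitions of the step ``rescale, and subtract the weak limit'' lead from $u_n$ to a sequence tending to $0$ strongly, and each weak limit is a nontrivial solution of the equation with $V=0$. If $z_n\rightharpoonup z$ and $|z_n^-|_{2^*}\to0$, then $z\geq0$, and $|(z_n-z)^-|_{2^*}\to0$ by dominated convergence. So all these limits are nonnegative, hence bubbles. As $u_n\rightharpoonup0$, they concentrate at points of $\Sp$. The Br\'ezis--Lieb lemma gives the conclusion.
\end{proof}

\subsection{An estimate around the most concentrated bubble}
Let $u_n$ solve \eqref{S} with $0\le h_n\le\lambda_n$, $\lambda_n>0$ and $q_n=p-\tau_n$, where $0\le\tau_n\to0$. Put $A_n=R(u_n^{q_n})u_n^{q_n-2}$. To a map $\phi_n(y)=y_n+\de_ny$ we attach
\begin{equation}\label{resc}
\begin{gathered}
J_n=\frac{\de_n(1+|y|^2)}{1+|\phi_n(y)|^2},\qquad
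v_n=\de_n^{\frac{(N-2)\tau_n}{2(q_n-1)}}J_n^{\frac{N-2}2}u_n\circ\phi_n,\\
\omega_n=(J_n/\de_n)^{\frac{(N-2)\tau_n}2},\qquad \tilde h_n=J_n^2\,h_n\circ\phi_n,\qquad\psi_n=G_{\tilde h_n}1 .
\end{gathered}
\end{equation}
By \eqref{conf},
\begin{equation}\label{veq}
Lv_n+\tilde h_nv_n=F_n:=\omega_nv_n^{q_n-1}R(\omega_nv_n^{q_n}).
\end{equation}

\begin{Prop}\label{key}
Assume that $|A_n|_\infty/(1+\lambda_n)\to\infty$. After passing to a subsequence and rotating each $u_n$, one can choose $\de_n=(1+o(1))|A_n|_\infty^{-1/2}$ and $y_n=o(\de_n)$ so that
\begin{equation}\label{sup}
u_n\le C\de_n^{-\frac{N+2-\mu}{2(q_n-1)}},\qquad J_n\le C\de_n^{-1},\qquad v_n\le C\de_n^{2-N}
\end{equation}
and
\begin{equation}\label{L1}
\tau_n+\int|v_n^{q_n}-1|+\int\psi_n|F_n-1|\le C\lambda_n\beta(\de_n).
\end{equation}
\end{Prop}

\begin{proof}
We write $q=q_n$. The word ``locally'' refers to compact subsets of $\Sp\setminus\{P\}$.

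\emph{Step 1: the first bubble.} Rotate so that $A_n$ is maximal at $y=0$, and take for the moment $y_n=0$ and $\de_n=\rho_n:=|A_n|_\infty^{-1/2}$. Since $|A_n-h_n|\le C\rho_n^{-2}$, the Harnack inequality holds for $u_n$ with a uniform constant on all balls of radius $\rho_n$. Hence $\rho_n^{-2}\geq A_n\geq c\rho_n^{N-\mu}u_n^{2q-2}$ everywhere. This is the first bound in \eqref{sup}. The other two follow from \eqref{resc} whenever $\de_n\approx\rho_n$ and $y_n=O(\de_n)$.

Put $\tilde v_n=(1+|y|^2)^{-\frac{N-2}2}v_n$ and $Q_n=(1+\rho_n^2|y|^2)^{-\frac{(N-2)\tau_n}2}$. In $\R^N$, equation \eqref{veq} reads $-\Delta\tilde v_n=(\tilde A_n+O(\lambda_n\rho_n^2))\tilde v_n$, where
$$
\tilde A_n=c_0Q_n\big(|x|^{-\mu}*(Q_n\tilde v_n^q)\big)\tilde v_n^{q-2}=\frac{N(N-2)\rho_n^2A_n(\rho_ny)}{(1+\rho_n^2|y|^2)^2}\le N(N-2)=\tilde A_n(0).
$$
By the Harnack inequality, a subsequence of $\tilde v_n/\tilde v_n(0)$ converges locally uniformly to some $w>0$. The value of $\tilde A_n(0)$ shows that $c_0\tilde v_n(0)^{2q-2}$ is bounded; let $b$ be its limit. For bounded $y$ and large $|y'|$ we have $|y-y'|^{-\mu}=(1+O(|y'|^{-1}))|y'|^{-\mu}$. Splitting the convolution accordingly, we obtain locally uniformly
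$$
\tilde A_n\to\big(a+|x|^{-\mu}*(bw^p)\big)w^{p-2},\qquad a=N(N-2)-\int_{\R^N}\frac{bw^p}{|y|^\mu}dy\geq0 .
$$
Lemma \ref{liou} applies, so $a=0$ and $b>0$. The function $-\Delta w/w$ attains its maximum $N(N-2)$ at $0$, which forces $y_0=0$ and $d=1$. The equation then gives $b=c_0$. Thus $v_n\to1$ locally uniformly.

\emph{Step 2: choice of the parameters.} Fix $0\le\chi\in C_0^\infty(\Sp\setminus\{P\})$, $\chi\not\equiv0$. For $\theta=(\theta_0,\theta')$ in the unit ball of $\R\times\R^N$, let $v_n^\theta$ correspond to $\de_n=\rho_ne^{\theta_0}$ and $y_n=\rho_n\theta'$. By Step 1, locally uniformly and uniformly in $\theta$,
$$
v_n^\theta\to v^\theta=\Big(\frac{e^{\theta_0}(1+|y|^2)}{1+|\theta'+e^{\theta_0}y|^2}\Big)^{\frac{N-2}2}.
$$
The derivatives of $v^\theta$ at $\theta=0$ form a basis of the harmonics of degree one. So $\theta\mapsto\int\chi(v^\theta-1)\xi\,d\xi\in\R^{N+1}$ has a nondegenerate zero at $0$. By the Brouwer degree there are $\theta_n\to0$ such that $v_n:=v_n^{\theta_n}$ satisfies
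\begin{equation}\label{orth}
\int\chi(v_n-1)\xi\,d\xi=0 .
\end{equation}
We keep this choice; we still have $v_n\to1$ locally uniformly.

Write $\omega_n=e^{\tau_n\ell_n}$. For large $n$ we have $-1\le\ell_n\le\ell$, and $\ell_n\to\ell$ locally uniformly, where
$$
\ell=\frac{N-2}2\log(1+|y|^2)\in L^1(\Sp).
$$
Put $\kappa_n=\lambda_n\beta(\de_n)$. A change of variables and \eqref{norms} give $\int\tilde h_n\le\lambda_n\int J_n^2\le C\kappa_n$. Integrating the equation of $\psi_n$, we get
\begin{equation}\label{psi}
0<\psi_n\le1,\qquad\int(1-\psi_n)=\int\tilde h_n\psi_n\le C\kappa_n .
\end{equation}
Locally $\tilde h_n=O(\lambda_n\de_n^2)\to0$. So if $\psi$ is a local limit of $\psi_n$, then \eqref{harm} applies to the bounded function $1-\psi$. It follows that $\psi_n\to1$ locally uniformly.

\emph{Step 3: the negative parts.} Set
$$
w_n=v_n-1,\qquad g_n=\omega_nv_n^q-1,\qquad f_n=F_n-1,\qquad m_n=|g_n|_1+\tau_n .
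$$
Then $F_n=\omega_nv_n^{q-1}(1+Rg_n)$ and
\begin{equation}\label{rep}
w_n=G_{\tilde h_n}f_n-(1-\psi_n).
\end{equation}
From $v_n^q-1=\omega_n^{-1}g_n+\omega_n^{-1}-1$ we get
\begin{equation}\label{wn}
|w_n|_1\le|v_n^q-1|_1\le Cm_n.
\end{equation}
Using \eqref{rep} and the inequality $(1-st)^+\le(1-s)^++(1-t)^+$ for $s,t\geq0$, we find
\begin{equation}\label{neg}
g_n^-\le C(w_n^-+\tau_n),\qquad f_n^-\le Rg_n^-+C(w_n^-+\tau_n),\qquad w_n^-\le Gf_n^-+(1-\psi_n).
\end{equation}
In particular $|f_n^-|_1\le Cm_n$. Integrating \eqref{rep} gives $\int\psi_nf_n=\int w_n+\int(1-\psi_n)$. Hence $\int\psi_n|f_n|\le C(m_n+\kappa_n)$, and \eqref{L1} will follow from $m_n\le C\kappa_n$.

Suppose on the contrary that $\kappa_n=o(m_n)$ along a subsequence. By \eqref{psi}, \eqref{neg} and the compactness of $G$ and $R$,
\begin{equation}\label{UI}
w_n^-/m_n,\quad g_n^-/m_n,\quad f_n^-/m_n\quad\mbox{are uniformly integrable on }\Sp .
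\end{equation}

\emph{Step 4: the linearized equation.} With $o(1)$ denoting functions that tend to zero locally uniformly,
\begin{equation}\label{lin}
\begin{aligned}
g_n&=(p+o(1))w_n+(\ell+o(1))\tau_n,\\
f_n&=(1+o(1))Rg_n+(p-1+o(1))w_n+(\ell+o(1))\tau_n .
\end{aligned}
\end{equation}
Thus $Lw_n=f_n-\tilde h_nv_n$ is $O(m_n)$ in $L^1_{loc}$. By \eqref{wn} and elliptic regularity we may assume that $w_n/m_n\to W$ in $L^1_{loc}$, with $W\in L^1(\Sp)$. We may also assume that $\tau_n/m_n\to t\geq0$ and that $g_n/m_n$ converges weakly to a measure $g$. By \eqref{lin}, $g=pW+t\ell+a\dd_P$ for some $a\in\R$. By \eqref{UI} only the positive part of $g_n/m_n$ can concentrate at $P$. Therefore
\begin{equation}\label{one}
a\geq0,\qquad |pW+t\ell|_1+a+t=1 .
\end{equation}
Moreover $Rg_n/m_n\to Rg$ in $L^1$. So
$$
f_n/m_n\to f:=Rg+(p-1)W+t\ell\quad\mbox{in }L^1_{loc},\qquad f_n^-/m_n\to f^-\quad\mbox{in }L^1(\Sp),
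$$
where $f\in L^1(\Sp)$, and $LW=f$ on $\Sp\setminus\{P\}$.

Let $\zeta\in C_0(\Sp\setminus\{P\})$ have compact support and $0\le\zeta\le1$. By \eqref{rep},
$$
w_n\geq G_{\tilde h_n}(\zeta f_n^+)-Gf_n^--(1-\psi_n).
$$
Also $|(G-G_{\tilde h_n})(\zeta f_n^+)|_1=\int(1-\psi_n)\zeta f_n^+=o(m_n)$. Hence $W\geq G(\zeta f^+)-Gf^-$, and letting $\zeta\uparrow1$ we obtain $W\geq Gf$. Now \eqref{harm} gives $b\geq0$ such that $LW=f+b\dd_P$ on the whole sphere. That is,
\begin{equation}\label{limit}
\big(L-pR-(p-1)\big)W=t(\ell+R\ell)+aR\dd_P+b\dd_P .
\end{equation}

\emph{Step 5: the Fredholm condition.} Test \eqref{limit} with the harmonic $z(\xi)=\xi\cdot P$ of degree one. By \eqref{eig},
$$
0=t(1+r_1)\int\ell z+ar_1+b .
$$
Here $\int\ell z>0$, because $\ell$ is a strictly increasing function of $z$ and $\int z=0$. So $t=a=b=0$. By \eqref{limit} and \eqref{eig}, $W$ is a harmonic of degree one, and \eqref{orth} gives $\int\chi W^2=0$. Thus $W=0$, which contradicts \eqref{one}.
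\end{proof}

\subsection{Energy bounds and a minimax principle}
Since $|v-1|^q\le|v^q-1|$ for $v\geq0$, and $(N-2)(2^*-p)=\mu$, Proposition \ref{key} implies
\begin{equation}\label{crit}
\int|v_n-1|^{2^*}\le C\lambda_n\beta(\de_n)\de_n^{-\mu-(N-2)\tau_n}.
\end{equation}
If $\lambda_n=\lambda$ is fixed, then $\psi_n\geq c(\lambda)$ by \eqref{conf} and \eqref{green}. In that case we also have
\begin{equation}\label{Fn}
|F_n-1|_1\le C\beta(\de_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}\,(i)]
It suffices to show that $E(u_n)\le C(1+\lambda_n)^{p/(p-1)}$ along a subsequence of any sequence of solutions of \eqref{S} with $q=p$ and $0\le h_n\le\lambda_n$. Here $\lambda_n$ is arbitrary if $N\geq4$ and fixed if $N=3$.

Assume first that $|A_n|_\infty\le C(1+\lambda_n)$. Since $R(u_n^p)\geq c|u_n|_p^p$, we get $|u_n|_p^{2p-2}\le C(1+\lambda_n)$. Hence
$$
E(u_n)=\int A_nu_n^2\le C(1+\lambda_n)|u_n|_p^2\le C(1+\lambda_n)^{\frac p{p-1}}.
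$$

Otherwise Proposition \ref{key} applies. If $N=3$, then \eqref{sup}, \eqref{L1} and \eqref{Fn} give
$$
E(u_n)=\int F_nv_n\le|v_n|_1+|v_n|_\infty|F_n-1|_1\le C+C\de_n^{-1}\beta(\de_n)\le C .
$$
If $N\geq4$, put $\mu'=\frac{2N}{N+2-\mu}$. Under \eqref{B} we have $\mu\le\mu'\le2$, with $\mu<\mu'$ when $\mu<2$. So $\beta(\de)\de^{-\mu}\le C\de^{2-\mu'}$. Since $\de_n^2(1+\lambda_n)\to0$, \eqref{crit} yields $\int v_n^{2^*}\le C(1+\lambda_n)^{\mu'/2}$. By \eqref{ineq},
$$
E(u_n)=D(v_n)\le\Big(\int v_n^{2^*}\Big)^{\frac{2N-\mu}N}\le C(1+\lambda_n)^{\frac p{p-1}}.\qedhere
$$
\end{proof}

\begin{Prop}\label{mm}
Let $M$ be a compact metric space, $M_0\subset M$ closed and nonempty, and $H_0\in C(M,X)$. Assume that
$$
b:=\inf\big\{\max_ME\circ H:\ H\in C(M,X),\ H=H_0\mbox{ on }M_0\big\}>\max_{M_0}E\circ H_0 .
$$
If $b$ is not an integer, or if $\mu<\min\{2,N-2\}$, then \eqref{S} with $q=p$ has a solution with $E(u)=b$.
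\end{Prop}

\begin{proof}
Note that $b>1$. The values $b_q$ defined in the same way from $E_q$ tend to $b$ as $q\uparrow p$, and $b_q>\max_{M_0}E_q\circ H_0$ for $q$ near $p$. For $q<p$ the functional $E_q$ satisfies the Palais--Smale condition on $\{u\in X:\|u\|_h=1\}$, by Rellich's theorem. So there are solutions $u_n$ of \eqref{S} with $q_n\uparrow p$ and $\|u_n\|_h^2=b_{q_n}\to b$. If $|A_n|_\infty$ is bounded along a subsequence, then $u_n$ is bounded in $H^2$, and a limit in $H^1$ is the required solution.

Otherwise we apply Proposition \ref{key}. It gives $\tau_n\le C\beta(\de_n)$, so $\de_n^{\tau_n}\to1$. By \eqref{sup}, $|u_n^{s-\tau_n}-u_n^s|\le o(1)(1+u_n^s)$ uniformly for $s=p$ and $s=p-1$. Hence $Lu_n+hu_n-F(u_n)\to0$ in $H^{-1}$ and $D(u_n)\to b$.

If $\mu<\min\{2,N-2\}$, then $v_n\to1$ in $L^{2^*}$ by \eqref{crit}. This gives $b=\lim D(v_n)=1$, a contradiction.

In general we claim that $u_n\rightharpoonup0$. Since $\int J_n^N=1$ and $J_n\to0$ a.e., we have $\int J_n^s\to0$ for $0<s<N$. If $N\geq4$, then, as $\mu<4$,
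$$
\int u_n^{q_n}\le C\int J_n^{\mu/2}v_n^{q_n}\le o(1)+C\de_n^{-\mu/2}\beta(\de_n)\to0 .
$$
If $N=3$, we integrate \eqref{S} and use \eqref{Fn}:
$$
\int u_n\le\int A_nu_n\le C\int J_n^{1/2}F_n\le o(1)+C\de_n^{-1/2}\beta(\de_n)\to0 .
$$
The claim follows, and Lemma \ref{GC} shows that $b$ is an integer.
\end{proof}

\section{High energy positive solutions}
From now on $q=p$, and $h$ comes from a potential satisfying $(V_1)$ and $(V_2)$. We let $B\subset\Sp$ be an open ball on which $h\geq c\vr^{-2}$. Homology has coefficients in $\mathbb Z_2$.

\subsection{Barycenters and test functions}
We equip the probability measures on $\Sp$ with the Wasserstein distance $W_1$. Put $\B_0=\emptyset$ and
$$
\B_k=\Big\{\sum_{i=1}^kt_i\dd_{x_i}:\ t_i\geq0,\ \sum_it_i=1\Big\},\qquad \mathcal S_k=\Big\{\frac1k\sum_{i=1}^k\dd_{x_i}\Big\},
$$
where the $x_i$ range over $\Sp$. The moments of degree at most $2k$ map these spaces homeomorphically onto compact semialgebraic sets. Hence they are polyhedra, and each is a retract of a neighborhood in the space of probability measures.

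The set $\B_k\setminus\B_{k-1}$ is a manifold of dimension $d_k=(N+1)k-1$, and $\B_{k-1}$ has codimension $N+1$. So the sum of the top simplices of $\B_k$ is a cycle, which defines a class $[\B_k]\neq0$. In particular $\B_k$ is not contractible. Fix $x_0\in\Sp$. The formula $j(\sigma,t)=(1-t)\sigma+t\dd_{x_0}$ maps the cone $C\B_{k}$ into $\B_{k+1}$.

Our test functions are
$$
\va_{\de,x}=G_\lambda\big(U_{\de,x}^{2^*-1}\big),\qquad \gamma_\de\Big(\sum_it_i\dd_{x_i}\Big)=\sum_it_i\va_{\de,x_i}.
$$
From \eqref{green} and $U-\va=\lambda G_\lambda U$ we get
\begin{equation}\label{proj}
cU\le\va\le U,\qquad\int U^{2^*-1}(U-\va)+\|U-\va\|^2\le C\beta(\de).
\end{equation}
The next lemma is a nonlocal version of the estimates in \cite{BC}, with constants independent of $k$.

\begin{lem}\label{test}
Fix $h$ and $\lambda$.
\begin{itemize}
\item[(1)] $E\circ\gamma_\de\le k(1+C\beta(\de))$ on $\B_k$, with $C$ independent of $k$ and $\de$.
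\item[(2)] There are $\bar\de_k>0$ with $k\beta(\bar\de_k)\to0$ such that $E\circ\gamma_{\bar\de_k}<k$ on $\B_k$ for all large $k$.
\item[(3)] Fix $k$. If $\de\to0$ and $E(\gamma_\de(\sum_{i=1}^kt_i\dd_{x_i}))\geq k$, then $|x_i-x_l|/\de\to\infty$ for $i\neq l$, and $t_i\to1/k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u=\sum_it_i\va_i$, with the $t_i\geq0$ rescaled so that $D(u)=1$, and let $f=(L+\lambda)u=\sum_it_iU_i^{2^*-1}$. Put
$$
\Gamma_i(\xi,\xi')=U_i(\xi)^pU_i(\xi')^p\Big(\frac{U_i(\xi')}{\va_i(\xi')}\Big)^{\frac p{p-1}},\qquad\Gamma=\max_i\Gamma_i .
$$
By \eqref{proj}, $\iint K\Gamma_i=\int U_i^{2^*}(U_i/\va_i)^{p/(p-1)}\le1+C\beta(\de)$. Since $U_i^{2^*-1}=U_i^{p-1}R(U_i^p)$,
\begin{equation}\label{H}
E(u)^{1-\frac1p}\le\int fu=\iint Ku(\xi)\sum_it_i\va_i(\xi')\Gamma_i^{1-\frac1p}\le\iint Ku(\xi)u(\xi')\Gamma^{1-\frac1p}.
\end{equation}
H\"older's inequality gives $E(u)\le\iint K\Gamma$, and (1) follows.

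If $|x_i-x_l|\le C\de$, then $\iint K\min\{\Gamma_i,\Gamma_l\}\geq c$, so that $E(u)\le k-c+o(1)$. If all the ratios $|x_i-x_l|/\de$ tend to infinity, then $E(u)^{p-1}=(\sum t_i^2)^p/\sum t_i^{2p}+o(1)$. This quotient is at most $k^{p-1}$, with equality only for equal weights. This proves (3).

For (2), assume $E(u)\geq k$, so that $\int fu\geq k^{1-1/p}$. Note that $f\le Au$ with $A=C\max_iU_i^{2^*-2}$.

\emph{Case $N\geq4$.} Let $K_0=\min K>0$ and $\theta=K_0|u|_p^{2p}\le1$. In \eqref{H}, apply H\"older's inequality separately to the kernels $K-K_0$ and $K_0$. As $\iint\Gamma_i\le C\de^\mu$ by \eqref{norms}, we get
$$
1\le(1-\theta)^{\frac1p}(1+C\beta(\de))+C\theta^{\frac1p}\de^{\mu(1-\frac1p)}.
$$
By Young's inequality, $\theta\le C(\beta(\de)+\de^\mu)$. On the other hand \eqref{norms} gives
$$
k^{1-\frac1p}\le|u|_p^2|A|_{\frac p{p-2}}\le C\theta^{\frac1p}k^{1-\frac2p}\de^{-\frac\mu p}.
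$$
Hence $k\de^\mu\le C(\beta(\de)+\de^\mu)$. Take $\bar\de_k=k^{-2/\mu}$. Since $\mu<4$, we have $k\beta(\bar\de_k)\to0$, and the last inequality fails at $\de=\bar\de_k$ for large $k$.

\emph{Case $N=3$.} Choose $c'>0$ with $\va_i\geq2c'\de^{1/2}$. The functions $\va_i-c'\de^{1/2}$ also satisfy \eqref{proj}, and we may use them in place of $\va_i$ in the definition of $\Gamma_i$. Then \eqref{H} holds with $u(\xi')$ replaced by $u(\xi')-m$, where $m=c'\de^{1/2}\sum_it_i\geq c\int f$. Put $\theta=m\int F(u)$. Since $(u-m)^p\le u^p-mu^{p-1}$, H\"older's inequality gives $1\le(1-\theta)^{1/p}(1+C\de)$. So $\theta\le C\de$.

The function $u\approx\sum t_iU_i$ varies by a bounded factor on balls of radius $\de$. Hence $F(u)\geq c\de^{3-\mu}u^{2p-1}$. Using $fu\le f^{1/p}u^{2-1/p}A^{1-1/p}$ and \eqref{norms}, we obtain
$$
k^{p-1}\le\int f\ \int u^{2p-1}\ \Big(\int A^{\frac{p-1}{p-2}}\Big)^{p-2}\le C\theta\de^{\mu-3}k^{p-2}\de^{2-\mu}\le Ck^{p-2}.
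$$
This fails for large $k$, whatever $\de$ is. We may take $\bar\de_k=k^{-2}$.
\end{proof}

\subsection{Existence of a positive solution}

\begin{proof}[Proof of Theorem \ref{T2}]
We follow the topological scheme of \cite{BC}. Assume that there is no positive solution. Let $\Sigma=\{u\in X:\|u\|_h=1\}$ and $Y_k=\{u\in\Sigma:E(u)<k\}$. We normalize $\gamma_\de$ so that it takes values in $\Sigma$, and we let $\nu_u$ be the probability measure proportional to $|u|^{2^*}$.

Take a Palais--Smale sequence of $E$ on $\Sigma$ and rescale it so that $\|u_n\|_h^2=D(u_n)$. Testing with $u_n^-$ shows that $u_n^-\to0$. The weak limit is a nonnegative solution, hence zero. By Lemma \ref{GC}, the level of the sequence is an integer $k$, and $W_1(\nu_{u_n},\mathcal S_k)\to0$.

By Lemma \ref{test}(1), the class $z_k=(\gamma_\de)_*[\B_k]\in H_{d_k}(Y_{k+1},Y_k)$ is defined for small $\de$ and does not depend on $\de$. For large $k$ we may increase $\de$ up to $\bar\de_k$, and then $z_k=0$ by Lemma \ref{test}(2). Let $k$ be the smallest integer with $z_k=0$.

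\emph{Localization.} Let $\pi$ retract the $3\rho$-neighborhood of $\mathcal S_k$ onto $\mathcal S_k$, and put
$$
\V_i=\{u\in\Sigma:W_1(\nu_u,\mathcal S_k)<i\rho\},\qquad i=1,2,3 .
$$
Outside $\V_1$, the gradient of $E$ is bounded away from zero at levels near $k$. The quantitative deformation lemma \cite{Wi} therefore gives $\eta\in(0,\frac12)$ and a deformation which does not increase $E$, moves each $\nu_u$ by less than $\rho$, and takes $\{E\le k+2\eta\}\setminus\V_2$ into $Y_k$. So it takes $\{E\le k+2\eta\}$ into $Y_k\cup\V_3$, and it keeps $Y_k\cup\V_1$ inside $Y_k\cup\V_3$ at all times.

For $\sigma=\sum t_i\dd_{x_i}\in\B_k\setminus\B_{k-1}$ put $s(\sigma)=\frac1k\sum\dd_{x_i}$. By Lemma \ref{test}(1) and (3), we can fix $\de$ so small that $E\circ\gamma_\de\le k+\eta$ on $\B_k$, and that the compact set $Z=\{\sigma\in\B_k:E(\gamma_\de(\sigma))\geq k\}$ has an open neighborhood $O\Subset\B_k\setminus\B_{k-1}$ on which $W_1(\nu_{\gamma_\de(\sigma)},s(\sigma))<\rho$. On $O$ the map $\pi\circ\nu\circ\gamma_\de$ is then homotopic to $s$.

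Take a chain in $Y_{k+1}$ whose boundary is $\gamma_\de(\B_k)$ modulo $Y_k$. There are no Palais--Smale sequences at levels in $(k,k+1)$, so we can push this chain into $\{E\le k+2\eta\}$ without moving $\{E\le k+\eta\}$. Applying the deformation above, we find that $(\gamma_\de)_*[\B_k]$ vanishes in
$$
H_*(Y_k\cup\V_3,Y_k)\cong H_*(\V_3,\V_3\cap Y_k).
$$
In other words $(\gamma_\de)_*[O]=0$ in the last group, where $[O]\in H_{d_k}(O,O\setminus Z)$ is the fundamental class along $Z$.

\emph{Fixing one point.} The space $\mathcal S_k$ is the $k$-th symmetric product of $\Sp$. By the Dold--Thom theorem \cite[Section 4.K]{Ha}, the infinite symmetric product is a $K(\mathbb Z,N)$. Let $\iota\in H^N(\mathcal S_k)$ be the restriction of its fundamental class modulo $2$. Collapsing the complement of a small disk around $x_0$ to the base point shows that $s^*\iota$ is dual to the submanifold $O'=\{\sigma\in O:x_0\in\operatorname{supp}\sigma\}$. By naturality of the cap product,
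$$
(\gamma_\de)_*[O']=(\gamma_\de)_*\big([O]\cap s^*\iota\big)=(\gamma_\de)_*[O]\cap(\pi\circ\nu)^*\iota=0 .
$$
If $k=1$, then $Y_1=\emptyset$ and $[O']$ is the class of a point, so this is absurd. If $k\geq2$, the map $j:C\B_{k-1}\to\B_k$ sends $j^{-1}(O)$ homeomorphically onto $O'$. So it sends the fundamental class of $(C\B_{k-1},\B_{k-1})$ to $[O']\in H_*(\B_k,\B_k\setminus Z)$. Applying the connecting homomorphism, we obtain $(\gamma_\de)_*[\B_{k-1}]=0$ in $H_*(Y_k)$. Thus $z_{k-1}=0$, contrary to the choice of $k$.
\end{proof}

\subsection{Solutions of arbitrarily large energy}
In this subsection \eqref{B} fails. That is, either $N=4$ and $\mu\geq2$, or $N\geq5$ and $\mu>2$. Fix $k$ and distinct points $e_1,\dots,e_k\in B$. Given bubbles $U_1,\dots,U_k$, let $T$ be the span of the $U_i$ and of their derivatives with respect to scale and center.

\begin{lem}\label{lower}
There are $c,\rho>0$ with the following property. If $U_i=U_{\de_i,e_i}$, $\de:=\max_i\de_i\le\rho$, $w\perp T$ and $\|w\|\le\rho$, then
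$$
E\Big(\sum_iU_i+w\Big)\geq k+c\big(\beta(\de)+\|w\|^2\big).
$$
\end{lem}

\begin{proof}
Put $S=\sum U_i$, $a=\de^{\frac{N-2}2}$, $s=\min\{\mu,N/2\}$ and $\vartheta=\frac s{N-2}\le\min\{1,2^*-p\}$. Since \eqref{B} fails, $\de^s=o(\beta(\de))$. We have
$$
F(S)-LS=S^{p-1}R\Big(S^p-\sum_lU_l^p\Big)+\sum_lU_l^{2^*-p}\big(S^{p-1}-U_l^{p-1}\big).
$$
On the set where $e_i$ is the nearest of the $k$ points, $U_l\le Ca$ for $l\neq i$. There,
$$
0\le S^p-\sum_lU_l^p\le Ca^\vartheta(U_i+a)^{p-\vartheta},\qquad
0\le\sum_lU_l^{2^*-p}\big(S^{p-1}-U_l^{p-1}\big)\le Ca^\vartheta(U_i+a)^{2^*-1-\vartheta}.
$$
For $m=p$ and $m=2^*-1$ we have $\vartheta<m/2$, so \eqref{norms} gives $|a^\vartheta(U_i+a)^{m-\vartheta}|_{2^*/m}\le C\de^s$. The Hardy--Littlewood--Sobolev inequality yields $|F(S)-LS|_{\frac{2N}{N+2}}\le C\de^s$. Also $k\le\|S\|^2\le k+C\de^{N-2}$. Hence $D(S)=k+o(\beta(\de))$ and $\int F(S)w=o(\beta(\de))$.

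As $p>2$, the second derivative of $D$ is uniformly continuous on bounded sets. So, as $\rho\to0$,
$$
D(S+w)=k+o(\beta(\de))+pQ(w)+o(\|w\|^2),
$$
where
$$
Q(w)=p\int S^{p-1}wR(S^{p-1}w)+(p-1)\int R(S^p)S^{p-2}w^2 .
$$
We claim that $Q(w)\le(\alpha_1/\alpha_2+o(1))\|w\|^2$. Take a sequence with $\de\to0$, $w\perp T$ and $\|w\|=1$. Let $W_i$ be the weak limit of the image of $w$ under the conformal map that takes $U_i$ to $1$. Each $W_i$ is orthogonal to the harmonics of degree $0$ and $1$. Since the $e_i$ are distinct, $\sum\|W_i\|^2\le1$ and the mixed terms in $Q$ tend to zero. By Rellich's theorem and \eqref{eig},
$$
Q(w)\to\sum_i\int W_i(pR+p-1)W_i\le\alpha_1\sum_i|W_i|_2^2\le\frac{\alpha_1}{\alpha_2},
$$
which proves the claim.

Finally $\int hS^2\geq c\beta(\de)$, because $e_i\in B$. For $0<\theta<1$ we have $(S+w)^2\geq\frac\theta2S^2-\theta w^2$. Using also the concavity of $t\mapsto t^{1/p}$, we conclude that
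$$
\Big(\frac{E(S+w)}k\Big)^{1-\frac1p}\geq\frac{k+c\theta\beta(\de)+(1-\theta\lambda)\|w\|^2}{k+o(\beta(\de))+(\alpha_1/\alpha_2+o(1))\|w\|^2}.
$$
It remains to choose $\theta$ with $\theta\lambda<1-\alpha_1/\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(ii)]
By Lemma \ref{test}, for every large $k$ and all $\de\le\bar\de_k$,
\begin{equation}\label{levels}
E\circ\gamma_\de\le k+\tfrac12\ \mbox{ on }\B_k,\qquad E\circ\gamma_\de<k\ \mbox{ on }\B_{k-1},\qquad E\circ\gamma_{\bar\de_k}<k\ \mbox{ on }\B_k .
\end{equation}
Fix such a $k$. Let $\W$ be the set of functions $u=t(\sum_ia_iU_{\de_i,x_i}+w)$ with $t>0$, $a_1=1$, $w\perp T$, and with $|a_i-1|$, $|x_i-e_i|$, $\de_i$ and $\|w\|$ all smaller than $\rho$. For small $\rho$ the set $\W$ is open, and on its closure in $X$ these parameters are unique and continuous. This is the usual parametrization near a sum of bubbles, as in \cite[Proposition 7]{BC}. It follows from the implicit function theorem, the normalized generators of $T$ being almost orthonormal.

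Using charts centered at the $e_i$, define
$$
\Phi:\overline\W\to\R^{d_k},\qquad\Phi(u)=(a_2-1,\dots,a_k-1,x_1-e_1,\dots,x_k-e_k).
$$
By Lemma \ref{lower} there is $\eta>0$ such that
\begin{equation}\label{dual}
E>k\ \mbox{ on }\Phi^{-1}(0),\qquad E\geq k+2\eta\ \mbox{ on }\Phi^{-1}(0)\cap\partial\W .
\end{equation}

Let $\de'<\bar\de_k$ be small, so that $E\circ\gamma_{\de'}\le k+\eta$ on $\B_k$. If $u=\gamma_{\de'}(\sigma)\in\overline\W$, then $\nu_u$ has mass close to $1/k$ near each $e_i$. So $\sigma=\sum t_i\dd_{x_i}$ has exactly one atom near each $e_i$, with nearly equal weights. By \eqref{proj}, $\Phi(\gamma_{\de'}(\sigma))$ differs from the chart $(t_i/t_1-1,x_i-e_i)$ by $o(1)$ as $\de'\to0$. Hence, for small $\de'$, the degree modulo $2$ of $\Phi\circ\gamma_{\de'}$ at $0$ is $1$.

We apply Proposition \ref{mm} with $H_0(\sigma,\de)=\gamma_\de(\sigma)$ and
$$
M=\B_k\times[\de',\bar\de_k],\qquad M_0=\big(\B_k\times\{\de',\bar\de_k\}\big)\cup\big(\B_{k-1}\times[\de',\bar\de_k]\big).
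$$
By \eqref{levels}, $\max_{M_0}E\circ H_0\le k+\eta$ and $b\le k+\frac12$. Suppose that an admissible $H$ satisfies $\max E\circ H<k+2\eta$. By \eqref{levels} and \eqref{dual}, the zeros of $\Phi\circ H$ then form a compact subset of the relatively open set
$$
H^{-1}(\W)\cap\big((\B_k\setminus\B_{k-1})\times[\de',\bar\de_k]\big),
$$
and none of them has $\de=\bar\de_k$. This contradicts the homotopy invariance of the degree. So $k+2\eta\le b\le k+\frac12$. As $b$ is not an integer, it is the energy $E$ of a positive solution.
\end{proof}

\subsection{Multiple semiclassical states}
Fix a smooth map $\Theta:\Sp\to\Sp$ which is homotopic to the identity and constant outside $B$. For $u\in X$ let $m_u$ be the image under $\Theta$ of the probability measure $uF(u)\,d\xi/D(u)$.

\begin{lem}\label{conc}
Let $k\geq1$, $0<\eta<1$ and $\rho>0$. If $\vr$ is small, then for every $u\in X$ with $E(u)\le k+1-\eta$ there is an open ball of radius $\rho$ whose $m_u$-measure exceeds $\frac1{k+1}$.
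\end{lem}

\begin{proof}
The argument is that of the concentration-compactness principle \cite{Lions}. Suppose that the conclusion fails for $\vr_n\to0$ and $u_n$, with $D(u_n)=1$. Then $\|u_n\|^2\le(k+1-\eta)^{1-1/p}$, and $u_n\to0$ in $L^2(B)$, hence in $L^p(B)$. Let $m$ be a weak limit of $m_{u_n}$. Let $e$ be a weak limit of the images under $\Theta$ of the measures $(u_n^2+\frac4{N(N-2)}|\nabla u_n|^2)d\xi$.

Take $0\le\chi\in C^\infty(\Sp)$ and put $\zeta=\chi\circ\Theta$. As $\zeta$ is constant outside $B$, we have $\|\zeta u_n\|^2\to\int\chi^2de$. Moreover
$$
\int\chi^{2p}dm_{u_n}-D(\zeta u_n)=\frac12\iint K\big(\zeta(\xi)^p-\zeta(\xi')^p\big)^2u_n^+(\xi)^pu_n^+(\xi')^p .
$$
The region $|\xi-\xi'|<r$ contributes $O(r^2)$ to the right side. The rest is at most $C_r\int_B|u_n|^p\to0$. So \eqref{ineq} gives $(\int\chi^{2p}dm)^{1/p}\le\int\chi^2de$, and therefore $m(\Omega)^{1/p}\le e(\Omega)$ for all Borel sets $\Omega$.

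Partition $\Sp$ into finitely many Borel sets $\Omega_l$ of diameter less than $\rho$. By assumption $m(\Omega_l)\le\frac1{k+1}$. Hence $e(\Sp)\geq\sum_lm(\Omega_l)^{1/p}\geq(k+1)^{1-1/p}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $k\geq1$ and $0<\eta<\frac12$. It suffices to find, for all small $\vr$, a solution with $|E(u)-(k+1)|\le\eta$.

Choose $\rho$ so that there is a retraction $\pi$ of $\{m:W_1(m,\B_k)\le4\rho\}$ onto $\B_k$, and let $\vr$ be as in Lemma \ref{conc}. Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $E(u)\le k+1-\eta$ put
$$
f_u(x)=\Big(\int\zeta\Big(\frac{|x-\xi|}\rho\Big)dm_u(\xi)-\frac1{k+1}\Big)^+ .
$$
By Lemma \ref{conc}, $f_u\not\equiv0$. There cannot be $k+1$ disjoint balls of $m_u$-measure greater than $\frac1{k+1}$, so $\{f_u>0\}$ is covered by $k$ balls of radius $4\rho$. Let $\hat m_u$ be the probability measure proportional to $f_u\,dx$. Then $\Psi(u)=\pi(\hat m_u)$ defines a continuous map
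$$
\Psi:\{E\le k+1-\eta\}\to\B_k .
$$

Now let $\de$ be small. By Lemma \ref{test}(1), $E\circ\gamma_\de\le k+\eta$ on $\B_k$ and $E\circ\gamma_\de\le k+1+\eta$ on $\B_{k+1}$. If $\sigma\in\B_k$ and $u=\gamma_\de(\sigma)$, then $m_u$ has mass less than $\frac1{k+1}$ outside the $\rho$-neighborhood of $\Theta(\operatorname{supp}\sigma)$. So $\hat m_u$ is supported within distance $3\rho$ of this set, and the segment from $\hat m_u$ to $\Theta_*\sigma$ lies in the domain of $\pi$. Thus $\Psi\circ\gamma_\de$ is homotopic to $\Theta_*$, hence to the identity of $\B_k$.

Take $M=C\B_k$, $M_0=\B_k$ and $H_0=\gamma_\de\circ j$ in Proposition \ref{mm}. Then $b\le k+1+\eta$. If an admissible $H$ had $\max E\circ H\le k+1-\eta$, the map $\Psi\circ H$ would show that $\B_k$ is contractible. Therefore $b\geq k+1-\eta>k+\eta$. Since $\mu<\min\{2,N-2\}$, Proposition \ref{mm} gives a positive solution with $E(u)=b$.
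\end{proof}

\begin{Rem}\label{level}
Let $N\geq7$, $0<\mu<4$ and $V=|x|^2(1+|x|^2)^{-3}$. We show that no sequence of solutions of \eqref{CE}, of any sign, satisfies $\vr_n\to0$ and $I_{\vr_n}(u_n)/c_{\vr_n}\to1$.

On the sphere, $h_n=\lambda_n(1+z)/2$ with $z=\xi\cdot P$ and $\lambda_n\to\infty$. By \eqref{ineq}, such a sequence would be minimizing for the Sobolev inequality, with $\int h_nu_n^2\to0$. By \cite{Lions}, $u_n=\pm U_{\de_n,x_n}+o(1)$ in $H^1$, with $\de_n\to0$ and, along a subsequence, $x_n\to\bar x$. In the conformal frame of this bubble, the coefficient $R(|u_n|^p)|u_n|^{p-2}$ converges in $L^{N/2}$. Since $h_n\geq0$, the Br\'ezis--Kato argument gives $|u_n|\le CU_{\de_n,x_n}$.

Now $\int(1+z)u_n^2\geq c\de_n^4$, while the complement of any neighborhood of $\bar x$ contributes $O(\de_n^{N-2})=o(\de_n^4)$. So the probability measures proportional to $(1+z)u_n^2$ tend to $\dd_{\bar x}$. Conformal invariance yields the Kazdan--Warner identity
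$$
\int\Big(Y\cdot\nabla h_n+\frac2Nh_n\operatorname{div}Y\Big)u_n^2=0
$$
for every conformal vector field $Y$. For $Y=\nabla z$ it reads $\int(1-3z)(1+z)u_n^2=0$, so $z(\bar x)=\frac13$. The probability measures proportional to $u_n^2$ also tend to $\dd_{\bar x}$. Taking for $Y$ a rotation field with $Y\cdot\nabla z\neq0$ at $\bar x$, we reach a contradiction.
\end{Rem}

\end{document}
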